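\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\adj}{adj}

\title{A short proof that most Reed-Solomon codes attain\\
the generalized Singleton bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shangguan and Tamo proved that for $L=2,3$, most Reed-Solomon (RS) codes of
rate $R$ over a large field are list-decodable from radius
$\frac{L}{L+1}(1-R)$ with list size $L$, which is best possible. Brakensiek,
Gopi and Makam extended this to every $L$ by a reduction to the GM-MDS theorem.

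We give a direct proof for every $L$ and every characteristic. Its core is a
one-page induction: treat the evaluation points as variables, replace the
polynomials of a list by their coefficients of the top power of one variable,
and merge those that become equal. Cramer's rule and the Schwartz-Zippel lemma
finish the proof. No use is made of the GM-MDS theorem, dual codes, Hall-type
theorems or hypergraph orientations. The same argument gives the explicit
construction of Shangguan and Tamo and proves their conjecture on
intersection matrices.
\end{abstract}

\section{Introduction}

\noindent This paper is about the largest radius from which a Reed-Solomon (RS)
code can be list-decoded with a prescribed list size. Over large fields the
answer is known exactly, and our aim is to show that it has a short and
elementary proof.

A code $\cC\subseteq Q^n$ is \emph{$(r,L)$ list-decodable} if no Hamming ball
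of radius $rn$ contains $L+1$ codewords. It is \emph{$(r,L)$ average-radius
list-decodable} if any $L+1$ distinct codewords have average distance greater
than $rn$ from any vector of $Q^n$. The second property implies the first.

Every RS code of rate $R$ can be efficiently list-decoded up to the Johnson
radius $1-\sqrt R$ \cite{GS}. Rudra and Wootters \cite{RW} showed that at low
rates, random evaluation points keep the lists small beyond this radius.
Shangguan and Tamo \cite{ST} then identified $\frac{L}{L+1}(1-R)$ as the limit
for list size $L$. They conjectured that most RS codes over a large field reach
it, and their main result confirms this for $L=2,3$. After further progress
\cite{GLSTW,FKS}, Brakensiek, Gopi and Makam \cite{BGM} proved the conjecture
for all $L$, in the average-radius form. Their proof rests on the GM-MDS
theorem, which was conjectured by Dau, Song and Yuen \cite{DSY} and proved by
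Lovett \cite{Lovett} and by Yildiz and Hassibi \cite{YH}.

At constant rate and for $L\ge2$, reaching the limit exactly requires an
alphabet of exponential size \cite{AGL}. If a fixed gap is allowed, then fields
of quadratic \cite{GZ} and even linear \cite{AGGLZ} size suffice, and there are
now explicit choices of evaluation points \cite{YZ}. Over prime fields,
arbitrary RS codes have recently been decoded up to capacity with lists of
polynomial size \cite{BCPZZ,Jeronimo}. These results do not give the exact
radius, which is our subject.

\medskip
\noindent{\bf Our contribution.} What is new here is the proof.
\begin{itemize}
\item {\bf One inequality for all list sizes.} By a direct induction, we bound
the number of agreements among distinct polynomials at indeterminate points
(Lemma~\ref{lem:main}).
\item {\bf Optimal list-decodability.} We deduce the theorems of \cite{ST} for
$L=2,3$, with no loss in the constants, together with their extension to all
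$L$. The only result quoted, beyond basic algebra, is the Schwartz-Zippel lemma.
\item {\bf Explicit codes and intersection matrices.} The explicit construction
of \cite{ST} and the nonsingularity of intersection matrices each follow in a
few more lines.
\end{itemize}

\subsection{Definitions and Results}

\noindent An \emph{evaluation vector} is a vector
$\vec\alpha=(\alpha_1,\ldots,\alpha_n)\in\F_q^n$ with distinct entries. For
$1\le k\le n$ it defines the $[n,k]$-RS code
\[
\{(f(\alpha_1),\ldots,f(\alpha_n)): f\in\F_q[z],\ \deg f<k\},
\]
of rate $R=k/n$.

The benchmark is the \emph{generalized Singleton bound}
\cite[Theorem~1.2]{ST}, whose argument we recall. Let $\cC\subseteq Q^n$ be
$(r,L)$ list-decodable, where $|Q|=q$ and $rn$ is an integer. Put
$b=\lfloor rn/L\rfloor$ and $a=rn+b$, and assume $a\le n$. Then
$|\cC|\le Lq^{n-a}$. Otherwise some $L+1$ codewords coincide outside the last
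$a$ coordinates. These coordinates contain $L+1$ disjoint blocks of size $b$,
and a vector that copies the common part, and copies the $j$-th codeword on the
$j$-th block, is within distance $a-b=rn$ of all of them. For a linear code of
dimension $k$ with $q>L$ it follows that $k\le n-a$. Up to rounding, this says
that $r\le\frac{L}{L+1}(1-R)$.

The main theorem is that most RS codes reach this radius.

\begin{theorem}[Most RS codes are optimal]\label{thm:main}
Let $1\le k\le n$ and $L\ge1$ be integers, and set
\[
c=2^{(L+1)n}L\binom k2+\binom n2 .
\]
For every prime power $q$, all but at most $cq^{n-1}$ vectors of $\F_q^n$ are
evaluation vectors whose $[n,k]$-RS code is
$\big(\frac{L}{L+1}(1-R),L\big)$ average-radius list-decodable.
\end{theorem}

For $L=2$ we have $c\le 2^{3n}k^2+n^2$, so this contains
\cite[Theorem~1.6]{ST}. The case $L=3$ contains \cite[Theorem~1.9]{ST}. The
general case gives \cite[Conjecture~1.4]{ST}, first proved in \cite{BGM}.

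\begin{theorem}[Explicit codes]\label{thm:explicit}
Let $1\le k\le n$ and $L\ge1$, let $\F$ be a subfield of $\F_q$, and let
$\vec\alpha\in\F_q^n$ be an evaluation vector. Suppose that each $\alpha_i$ has
degree greater than $(L-1)(k-1)$ over $\F(\alpha_1,\ldots,\alpha_{i-1})$. Then
the $[n,k]$-RS code defined by $\vec\alpha$ is
$\big(\frac{L}{L+1}(1-R),L\big)$ average-radius list-decodable.
\end{theorem}

For $L=2$ and $k\ge2$, a tower of extensions of degree $k$ over $\F_2$ gives
$q=2^{k^n}$, which is \cite[Theorem~1.7]{ST}. For $L=3$ one can take
$q=2^{(2k-1)^n}$, where \cite{ST} mentions $2^{(3k)^n}$. Constructions by
towers are already known for all $L$ as a consequence of \cite{BGM}; see
\cite{CGGGRZ} for an account of these and of constructions over smaller fields.

\subsection{Comparison with earlier proofs}

\noindent The proof in \cite{ST} for $L=2$ is a short determinant expansion
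specific to three codewords. The proof for $L=3$ uses the cycle space of $K_4$
and an induction with five cases, one of which needs a rounding argument in the
style of Beck and Fiala.

The proof in \cite{BGM} for general $L$ establishes the equivalence, up to
duality, of three notions of higher order MDS codes, using a generalization of
Hall's theorem. It then applies the GM-MDS theorem. The simplest earlier proof
that we know is the streamlined version in the appendix of \cite{AGGLZ}; see
also the survey \cite[Section~5.1]{KR}. It extracts a
weakly-partition-connected hypergraph from a bad list, applies a hypergraph
orientation theorem, and again invokes the GM-MDS theorem, whose own proof is
an induction of several pages.

Lemma~\ref{lem:main} below replaces both the GM-MDS theorem and the
combinatorial reduction to it, and its proof is shorter than the proof of the
GM-MDS theorem in \cite{Lovett} alone. The ideas that we borrow are identified
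in Section~\ref{sec:overview}.

\subsection{Outline of the paper}

\noindent Section~\ref{sec:overview} explains the approach and fixes notation.
Section~\ref{sec:weight} proves the main inequality, and
Section~\ref{sec:optimal} derives Theorems~\ref{thm:main}
and~\ref{thm:explicit}. Section~\ref{sec:matrices}, which is not needed for
these theorems, treats intersection matrices. Section~\ref{sec:conclusions}
closes with two questions.

\section{An overview of the key ideas and notations}\label{sec:overview}

\noindent Suppose that $L+1$ distinct polynomials of degree less than $k$ are
too close to a received word. Then they satisfy at least $Lk$ equations of the
form $f_j(\alpha_i)=f_l(\alpha_i)$, where $m$ polynomials meeting the received
word at one point count as $m-1$ equations. We show that this cannot happen
when the evaluation points are independent variables $x_1,\ldots,x_n$. By
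Cramer's rule, it can then happen at a vector $\vec\alpha$ only if a certain
nonzero minor vanishes at $\vec\alpha$.

The variables are eliminated one at a time. After a translation one of the
polynomials is zero. We choose a point $x_i$ at which it meets the received
word, and keep only the coefficients of the top power of $x_i$. Informally, we
send $x_i$ to infinity. Each polynomial that met the received word at $x_i$
loses this agreement, but its degree bound also drops by one, so the count is
preserved. The one difficulty is that distinct polynomials may become equal. We
apply the induction hypothesis inside each group that collapses, and then once
more to the collapsed list. A group may lose an agreement without a drop in its
degree bound. However, the inequality being proved is \emph{strict} for two or
more polynomials, and this pays for the loss.

Several ingredients have earlier sources. The weight function, the union bound
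over minors, the removal of common roots and the tower of fields are from
\cite{ST}, whose induction for $L=3$ also extracts top powers of variables.
Lovett's proof of the GM-MDS theorem \cite{Lovett} allows multiple roots at one
distinguished point and merges another point into it. Our unequal degree bounds
are the counterpart of that device, with the distinguished point at infinity.
Our use of induction both inside and across groups parallels the splitting
along tight sets in the proofs of the GM-MDS theorem \cite{Lovett,YH}, and
splitting the weight along a partition of the list is familiar from
\cite{GLSTW,AGGLZ,CZ}. The simplification comes from running the induction on
the list itself, with distinctness in place of a condition on all subfamilies.
There is then no such condition to arrange or maintain, and the polynomials
supply the partition.

\subsection{Notations}

\noindent We write $[n]=\{1,\ldots,n\}$ and $\vec x=(x_1,\ldots,x_n)$ for a
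vector of variables. For a polynomial $f$ in $z$, possibly with coefficients
depending on $\vec x$, $\deg f$ is its degree in $z$ and $f(a)$ is the result
of substituting $z=a$. We set $\deg 0=-\infty$, so that the zero polynomial
satisfies every degree bound, including negative ones.

Following \cite{ST}, the \emph{weight} of sets $I_1,\ldots,I_t\subseteq[n]$ is
\[
\wt(I_1,\ldots,I_t)=\sum_{j=1}^t|I_j|-\Big|\bigcup_{j=1}^tI_j\Big| .
\]
We say that polynomials $f_1,\ldots,f_t$ \emph{agree along $I_1,\ldots,I_t$ at}
a vector $(a_1,\ldots,a_n)$ if
\[
f_j(a_i)=f_l(a_i)\qquad\text{whenever } i\in I_j\cap I_l .
\]
Subtracting the same polynomial from all the $f_j$ preserves this property.

\begin{lemma}[Schwartz-Zippel; see {\cite[Lemma~16.3]{Jukna}}]\label{lem:SZ}
A nonzero polynomial in $\F_q[\vec x]$ of total degree at most $d$ vanishes at
no more than $dq^{n-1}$ points of $\F_q^n$.
\end{lemma}

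\section{An upper bound on the weight}\label{sec:weight}

\noindent In this section $\F$ is an arbitrary field.

\begin{lemma}\label{lem:main}
Let $t\ge1$, let $k_1,\ldots,k_t$ be integers, and let
$I_1,\ldots,I_t\subseteq[n]$ have union $U$. Suppose that distinct polynomials
$f_1,\ldots,f_t\in\F[\vec x][z]$, with $\deg f_j<k_j$, agree along
$I_1,\ldots,I_t$ at $\vec x$. Then
\begin{equation}\label{eq:main}
\sum_{j=1}^t\big(|I_j|-k_j\big)\le|U|-\min_j k_j ,
\end{equation}
and the inequality is strict if $t\ge2$.
\end{lemma}

\begin{proof}
We use induction on $t+|U|$. For $t=1$ the two sides are equal, so let $t\ge2$.
Reorder so that $k_1=\min_jk_j$. Subtracting $f_1$ from every polynomial
preserves the hypotheses, so we may assume that $f_1=0$.

\medskip
\noindent{\bf Case 1. $I_1=\emptyset$.} For $j\ge2$ we have $f_j\ne0$, and
hence $k_j\ge1$. The induction hypothesis for $f_2,\ldots,f_t$ therefore gives
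$\sum_{j\ge2}(|I_j|-k_j)\le|U|-1$. Adding $|I_1|-k_1=-k_1$ yields the strict
form of \eqref{eq:main}.

\medskip
\noindent{\bf Case 2. $I_1\neq\emptyset$.} Fix $i\in I_1$. Let $d\ge0$ be the
largest degree in $x_i$ of any of the $f_j$, and let $g_j$ be the coefficient
of $x_i^d$ in $f_j$. It is a polynomial in $z$ and the other variables. Put
\[
I'_j=I_j\setminus\{i\},\qquad
k'_j=\begin{cases}k_j-1&\text{if } i\in I_j,\\ k_j&\text{otherwise.}\end{cases}
\]
The polynomials $g_j$ have three properties.
\begin{itemize}
\item[(a)] \emph{They are not all equal.} Indeed, $g_1=0$, while some $g_j$ is
nonzero by the choice of $d$.
\item[(b)] \emph{They agree along $I'_1,\ldots,I'_t$ at $\vec x$.} Indeed,
taking the coefficient of $x_i^d$ commutes with the substitution $z=x_h$ for
$h\ne i$.
\item[(c)] \emph{They satisfy $\deg g_j<k'_j$.} This is clear if
$i\notin I_j$. If $i\in I_j$, then $f_j(x_i)=f_1(x_i)=0$, so $f_j=(x_i-z)p$ for
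some $p\in\F[\vec x][z]$ with $\deg p<k_j-1$. The degree of $p$ in $x_i$ is
less than $d$, so $g_j$ is the coefficient of $x_i^{d-1}$ in $p$ (zero if
$d=0$). Hence $\deg g_j\le\deg p$.
\end{itemize}

Let $\cP$ be the partition of $[t]$ in which $j$ and $l$ share a class exactly
when $g_j=g_l$. By (a) there are at least two classes. For $J\in\cP$, let $g_J$
be the common value of the $g_j$ with $j\in J$, and put
$U_J=\bigcup_{j\in J}I'_j$ and $k_J=\min_{j\in J}k'_j$. We claim that
\begin{equation}\label{eq:class}
\sum_{j\in J}\big(|I_j|-k_j\big)\le|U_J|-k_J .
\end{equation}
If $J=\{j\}$, this holds because $|I_j|-k_j=|I'_j|-k'_j$. Otherwise
$2\le|J|<t$, and we apply the strict form of the induction hypothesis to the
original polynomials $f_j$, $j\in J$. It bounds the left side of
\eqref{eq:class} by
\[
\Big(\Big|\bigcup_{j\in J}I_j\Big|-1\Big)-\min_{j\in J}k_j\le|U_J|-k_J ,
\]
as claimed.

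Finally, the polynomials $g_J$, $J\in\cP$, are distinct, and there are between
$2$ and $t$ of them. By (b) they agree along the sets $U_J$, whose union is
$U\setminus\{i\}$. By (c) they satisfy $\deg g_J<k_J$. Also
$\min_Jk_J=k_1-1$, because $i\in I_1$. Summing \eqref{eq:class} and applying
the induction hypothesis to the $g_J$, we obtain
\[
\sum_{j=1}^t\big(|I_j|-k_j\big)\le\sum_{J\in\cP}\big(|U_J|-k_J\big)
<(|U|-1)-(k_1-1)=|U|-k_1 .\qedhere
\]
\end{proof}

We only need the case of equal degree bounds: if $t\ge2$ distinct polynomials
in $\F[\vec x][z]$ of degree less than $k$ agree along $I_1,\ldots,I_t$ at
$\vec x$, then
\begin{equation}\label{eq:weight}
\wt(I_1,\ldots,I_t)<(t-1)k .
\end{equation}

\section{Optimal $L$ list-decodable RS codes}\label{sec:optimal}

\noindent Call an evaluation vector \emph{bad} if its $[n,k]$-RS code is not
$\big(\frac{L}{L+1}(1-R),L\big)$ average-radius list-decodable. We show that
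every bad vector is a zero of one of a bounded number of nonzero polynomials.

\subsection{A necessary condition for an evaluation vector to be bad}

\begin{observation}\label{obs:bad}
If $\vec\alpha\in\F_q^n$ is bad, then some $L+1$ distinct polynomials in
$\F_q[z]$ of degree less than $k$ agree at $\vec\alpha$ along sets
$I_1,\ldots,I_{L+1}$ of weight at least $Lk$.
\end{observation}

\begin{proof}
There are distinct $f_1,\ldots,f_{L+1}$ of degree less than $k$ whose codewords
have total distance at most $L(n-k)$ from some $\vec y\in\F_q^n$. They agree
along the sets $I_j=\{i:f_j(\alpha_i)=y_i\}$, whose weight is at least
$\sum_j|I_j|-n\ge(L+1)n-L(n-k)-n=Lk$.
\end{proof}

\begin{lemma}\label{lem:minor}
Let $\F\subseteq\E$ be fields, let $k,L\ge1$, and let
$I_1,\ldots,I_{L+1}\subseteq[n]$ have weight at least $Lk$. There is a nonzero
$D\in\F[\vec x]$ with the following properties.
\begin{enumerate}
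\item The total degree of $D$ is at most $L\binom k2$. If
$\bigcap_jI_j=\emptyset$, then its degree in each variable is at most
$(L-1)(k-1)$.
\item If distinct polynomials $f_1,\ldots,f_{L+1}\in\E[z]$ of degree less than
$k$ agree along $I_1,\ldots,I_{L+1}$ at $\vec\alpha\in\E^n$, then
$D(\vec\alpha)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize the last polynomial to be zero. Agreement along $I_1,\ldots,I_{L+1}$
at $\vec x$ is then a homogeneous linear system in the $Lk$ coefficients of the
other polynomials, in which an index $i$ lying in $m\ge1$ of the sets
contributes $m-1$ equations. Let $M$ be its matrix. In a row belonging to $i$
and a column belonging to a coefficient of $z^e$, the entry is $0$ or
$\pm x_i^e$. Let $B$ be a largest square submatrix of $M$ with nonzero
determinant, and put $D=\det B$.

Summing degrees over the columns bounds the total degree of $D$ by
$L\binom k2$. If $\bigcap_jI_j=\emptyset$, then each variable occurs in at most
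$L-1$ rows, with exponent at most $k-1$. This proves the first property.

For the second, suppose that $D(\vec\alpha)\ne0$, and subtract $f_{L+1}$ from
all the $f_j$. After reordering columns, write the rows of $M$ that meet $B$ as
$(B\mid C)$. By the maximality of $B$, they span the row space of $M$ over
$\F(\vec x)$. Split the coefficient vector of $f_1,\ldots,f_L$ accordingly as
$(\vec u,\vec v)$, so that $B(\vec\alpha)\vec u+C(\vec\alpha)\vec v=0$. With
$\adj(B)$ denoting the adjugate of $B$, the vector
\[
\vec w=\big(-\adj(B)\,C\vec v,\ D\vec v\big)
\]
has entries in $\E[\vec x]$. It satisfies $(B\mid C)\vec w=0$, and hence
$M\vec w=0$. Moreover, $\vec w(\vec\alpha)=D(\vec\alpha)\cdot(\vec u,\vec v)$.

Thus $\vec w$, together with the zero polynomial, gives $L+1$ polynomials in
$\E[\vec x][z]$ of degree less than $k$ that agree along $I_1,\ldots,I_{L+1}$
at $\vec x$. They are distinct, since setting $\vec x=\vec\alpha$ turns them
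into the distinct polynomials $D(\vec\alpha)f_j$. By \eqref{eq:weight}, applied
over $\E$, the weight is less than $Lk$, a contradiction.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:explicit}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
There are at most $2^{(L+1)n}$ tuples $(I_1,\ldots,I_{L+1})$ of weight at least
$Lk$. For each of them fix a polynomial $D$ as in Lemma~\ref{lem:minor}, with
$\F=\E=\F_q$. By Observation~\ref{obs:bad}, every bad vector is a zero of one
of these polynomials. By Lemma~\ref{lem:SZ}, each of them has at most
$L\binom k2q^{n-1}$ zeros. Finally, at most $\binom n2q^{n-1}$ vectors have a
repeated entry.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:explicit}}]
Suppose that $\vec\alpha$ is bad, take $f_j$ and $I_j$ from
Observation~\ref{obs:bad}, and let $T=\bigcap_jI_j$. The nonzero polynomial
$f_1-f_2$ vanishes at $\alpha_i$ for all $i\in T$, so $k':=k-|T|\ge1$. The
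polynomials
\[
\frac{f_j-f_{L+1}}{\prod_{i\in T}(z-\alpha_i)},\qquad j\in[L+1],
\]
are distinct, have degree less than $k'$, and agree at $\vec\alpha$ along the
sets $I_j\setminus T$. These sets have empty intersection, and their weight is
$\wt(I_1,\ldots,I_{L+1})-L|T|\ge Lk'$. Lemma~\ref{lem:minor}, with $\E=\F_q$
and $k'$ in place of $k$, gives a nonzero $D\in\F[\vec x]$ with
$D(\vec\alpha)=0$ and with degree at most $(L-1)(k-1)$ in each variable. But by
the tower law, the products $\alpha_1^{e_1}\cdots\alpha_n^{e_n}$ with
$0\le e_i\le(L-1)(k-1)$ are linearly independent over $\F$, a contradiction.
\end{proof}

\section{Nonsingular intersection matrices}\label{sec:matrices}

\noindent Later work uses the theorem of \cite{BGM} in the form of a rank
statement, which also follows directly from \eqref{eq:weight}.

\begin{corollary}\label{cor:rank}
Let $\F$ be a field, and suppose that $I_1,\ldots,I_t\subseteq[n]$ satisfy
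\begin{equation}\label{eq:wpc}
\wt\Big(\bigcup_{j\in J}I_j:J\in\cP\Big)\ge(|\cP|-1)k
\qquad\text{for every partition $\cP$ of $[t]$.}
\end{equation}
If $f_1,\ldots,f_t\in\F(\vec x)[z]$ have degree less than $k$ and agree along
$I_1,\ldots,I_t$ at $\vec x$, then $f_1=\cdots=f_t$.
\end{corollary}

\begin{proof}
Clear denominators, and partition $[t]$ according to the value of $f_j$. The
distinct values agree along the sets $\bigcup_{j\in J}I_j$. If there are two or
more of them, then \eqref{eq:weight} contradicts \eqref{eq:wpc}.
\end{proof}

Condition \eqref{eq:wpc} is $k$-weak-partition-connectivity, and the conclusion
says that the reduced intersection matrix has full column rank. This is the
theorem of \cite[Section~2.4]{AGGLZ}, which is obtained there from the GM-MDS
theorem and underlies the result for fields of linear size.

Conjecture~5.7 of \cite{ST} assumes that $\wt(I_j:j\in J)\le(|J|-1)k$ for every
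nonempty $J\subseteq[t]$, with equality for $J=[t]$. This implies
\eqref{eq:wpc}, since
\[
\wt\Big(\bigcup_{j\in J}I_j:J\in\cP\Big)
=\wt(I_1,\ldots,I_t)-\sum_{J\in\cP}\wt(I_j:j\in J)\ge(t-1)k-(t-|\cP|)k .
\]
The conjecture asserts that the $t$-wise intersection matrix, defined there in
characteristic $2$, has trivial kernel over $\F(\vec x)$. A kernel vector is a
family $(f_{jl})_{j<l}$ of polynomials of degree less than $k$ such that
$f_{jl}=f_{jt}-f_{lt}$ for $j<l<t$, and $f_{jl}(x_i)=0$ for all $j<l$ and
$i\in I_j\cap I_l$. Corollary~\ref{cor:rank}, applied to
$f_{1t},\ldots,f_{t-1,t},0$, shows that such a family is zero.

\section{Conclusions and open questions}\label{sec:conclusions}

\noindent The optimal list-decodability of most RS codes follows from a single
inequality on distinct polynomials, which can be proved by induction once each
polynomial is given its own degree bound. The proof suggests two questions.
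\begin{enumerate}
\item The variable eliminated in Lemma~\ref{lem:main} depends on the sets $I_j$
and on the current degree bounds. Can the elimination be organized so as to
give explicit evaluation points that attain the exact radius over fields of
size $2^{O_L(n)}$?
\item In list-recovery, the polynomials may form several agreeing groups at one
point, and a translation makes only one of these groups vanish there. Is there
a useful analogue of Lemma~\ref{lem:main} in that setting?
\end{enumerate}

\end{document}
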